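\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\square$\par\bigskip}

\title{A Sharp Threshold for Uniform Bounds in a Structured Population Model of Cell Differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doumic, Marciniak-Czochra, Perthame and Zubelli proved that the solutions of their transport model of cell differentiation are uniformly bounded when the maturation rate $g(x,v)$ lies between two positive constants. We determine how much the mature cells $v$ may slow down maturation before this conclusion fails. The borderline is $g\approx c(x)/\ln v$. From the bounds on the coefficients at large $v$ we compute a number $R$, and we show that all models obeying these bounds have bounded solutions if and only if $R<1$. The ultimate bound is then independent of the initial data. When proliferation is nondecreasing with maturity and $g=c(x)h(v)$ is regular at infinity, we obtain a necessary and sufficient condition for each individual model, including the critical case: boundedness is equivalent to the oscillation of an explicit second order linear equation. Beyond the threshold, the progenitors can grow exponentially while the stem cells die out.
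\end{abstract}

\tableofcontents

\section*{Introduction}

A renewing tissue such as blood is maintained by a small pool of stem cells, whose progeny multiply as they mature. Mature cells regulate this production through signaling molecules. Two negative feedbacks are natural: a large mature population may reduce the self-renewal of stem cells, and it may slow down the maturation of progenitors. The second one has a side effect. A progenitor that matures slowly has more time to divide, so that a signal which lowers the output now raises it later. We ask when the feedback on stem cells is strong enough to keep the tissue bounded in spite of this effect.

Doumic, Marciniak-Czochra, Perthame and Zubelli \cite{DMPZ} described such a tissue by a transport equation coupled to two ordinary differential equations, as a continuous counterpart of the compartmental model of \cite{MC}. Their Theorem~2.1 states that solutions are uniformly bounded, and their persistence theorem is built on it. They assume that the maturation rate satisfies $0<g_-\le g(x,v)\le g_+$, where $x$ is the maturity and $v$ the number of mature cells, that $g_x$ and $g_{xx}$ are bounded, and that proliferation is not regulated. Their proof estimates the logarithmic derivative of the progenitor density, and the resulting bound depends on the initial data.

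The model was later studied as a differential equation with a bounded state-dependent delay. Well-posedness was established by Getto and Waurick \cite{GW} and by Bal\'azs, Getto and R\"ost \cite{BGR}. The work closest to ours is that of Getto and R\"ost \cite{GR}, which treats global extinction, dissipativity and persistence in this framework. There the bound on the delay comes from the hypothesis $g\ge g_->0$. The same hypothesis is made in the recent derivation of the model from a stochastic system \cite{BFGM}. Magal and Zhang \cite{MZ} prove boundedness for a forest model in which the growth rate does tend to zero at high density. In that model, however, juveniles do not multiply, so a long delay produces no amplification.

In this paper we replace the lower bound on $g$ by the optimal condition. The answer is easiest to state for a constant proliferation rate $p>0$, a stem cell growth rate that decreases to $-a<0$ as in \cite{DMPZ}, with an error $O(1/v)$, and a maturation rate given for large $v$ by
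\begin{equation}\label{example}
g(v)=\frac{c}{\ln v}\Big(1+\frac{\kappa}{(\ln\ln v)^2}\Big).
\end{equation}
Let $x^*$ be the maturity of mature cells and let $\lambda_*>1$ solve $e^{\lambda_*-1}=\lambda_*(1+a/p)$. Then all solutions are bounded if and only if
\begin{equation}\label{example2}
c>\frac{px^*}{\lambda_*},\qquad\text{or}\qquad c=\frac{px^*}{\lambda_*}\ \text{ and }\ \kappa>\frac{\lambda_*-1}{8}.
\end{equation}
The main idea is to use the depletion of the stem cell pool as a clock. An exponential bound for $v$ in terms of this clock limits the maturation delay, and this gives a new exponential bound. Below the threshold, finitely many such steps bring the exponent below zero. For the critical case we borrow two known ideas. One is the use of maturity as a time variable in threshold-type equations \cite{Smith}. The other is the comparison of a linear delay equation in the critical state with a second order ordinary differential equation \cite{TYW}; see also \cite{ES,BBDS} for that linear theory.

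Section~\ref{sec:model} presents the model and the threshold number $R$. Section~\ref{sec:bounds} proves that $R<1$ is the optimal condition for uniform bounds, and Section~\ref{sec:ext} draws the consequences for extinction and persistence. Section~\ref{sec:mono} gives the criterion for individual models with nondecreasing proliferation, and shows that monotonicity cannot be omitted from it. Section~\ref{sec:final} contains some final remarks. Three lemmas are proved in the Appendix.

\section{The Model and Its Threshold}\label{sec:model}

\subsection{Equations and Assumptions}

Let $w(t)$ and $v(t)$ be the numbers of stem cells and mature cells, and let $u(x,t)$ be the density of progenitors of maturity $x\in[0,x^*]$. The system reads
\begin{eqnarray}
w'(t)&=&\alpha(v(t))\,w(t),\label{eq:w}\\
\p_tu+\p_x[g(x,v(t))u]&=&p(x,v(t))\,u,\label{eq:u}\\
g(0,v(t))\,u(0,t)&=&\beta(v(t))\,w(t),\label{eq:bc}\\
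v'(t)&=&g(x^*,v(t))\,u(x^*,t)-\mu v(t),\label{eq:v}
\end{eqnarray}
with nonnegative initial data $w_0$, $v_0$ and $u_0\in L^\infty(0,x^*)$. Here $\alpha$ and $p$ are net growth rates, $\beta$ is the rate at which stem cells produce progenitors, and $\mu>0$ is a death rate. Throughout the paper we assume
\begin{gather}
\alpha,\ \beta,\ p,\ g,\ \p_xg\ \text{ are continuous for } v\ge0,\qquad \beta>0,\quad g>0,\label{A1}\\
\beta\text{ and }p\text{ are bounded},\qquad \limsup_{v\to\infty}\alpha(v)<0.\label{A2}
\end{gather}
A choice of such coefficients is called a \emph{model}. Theorem~2.1 of \cite{DMPZ} concerns the case $p=p(x)$ and $\beta=g(0,\cdot)$, in which \eqref{eq:bc} becomes $u(0,t)=w(t)$.

In a solution, $w$ and $v$ are locally Lipschitz, \eqref{eq:v} holds almost everywhere, and $u$ is obtained by integration along characteristics. Let $X_\sigma$ solve $X_\sigma'=g(X_\sigma,v)$ with $X_\sigma(\sigma)=0$, and let $\tau(\sigma)\le\infty$ be the time at which it reaches $x^*$. Then
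\begin{equation}\label{char}
u(X_\sigma(t),t)=\frac{\beta(v(\sigma))w(\sigma)}{g(0,v(\sigma))}\exp\int_\sigma^t(p-\p_xg)(X_\sigma,v)\,dt' .
\end{equation}
Where it is finite, $\tau$ is increasing and $C^1$, and the flux $J(t)=g(x^*,v(t))u(x^*,t)$ satisfies
\begin{equation}\label{flux}
J(\tau(\sigma))\,\tau'(\sigma)=n(\sigma):=\beta(v(\sigma))\,w(\sigma)\exp\int_\sigma^{\tau(\sigma)}p(X_\sigma,v)\,dt .
\end{equation}
Hence, for $\tau(0)\le t'\le t$,
\begin{equation}\label{duhamel}
v(t)=e^{-\mu(t-t')}v(t')+\int_{\{t'<\tau(\sigma)\le t\}}n(\sigma)\,e^{-\mu(t-\tau(\sigma))}\,d\sigma .
\end{equation}
The total cell number $N=w+\int u\,dx+v$ obeys $N'=(\alpha+\beta)w+\int pu\,dx-\mu v\le CN$, so that
\begin{equation}\label{mass}
v(t)\le N(0)\,e^{Ct}.
\end{equation}

\begin{lemma}\label{lem:exist}
For all initial data, System \eqref{eq:w}--\eqref{eq:v} has a nonnegative solution on $[0,\infty)$.
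\end{lemma}
The proof is in the Appendix. Our results apply to every solution, so uniqueness is not needed. We call a model \emph{dissipative} if there is a constant $M$ such that every solution satisfies
$$
\limsup_{t\to\infty}\big(w(t)+\|u(\cdot,t)\|_{L^\infty}+v(t)\big)\le M .
$$
Constants denoted by $C$, $C'$, $C_0,\dots$ never depend on the solution. The meaning of ``for large $t$'' may depend on it.

\subsection{The Threshold Number}

Let $a>0$, and let $c>0$ and $P$ be continuous functions on $[0,x^*]$. A model belongs to the class ${\cal C}(a,c,P)$ if, for every $\delta>0$, all sufficiently large $v$ and all $x$,
\begin{equation}\label{class}
\alpha(v)\le -a+\delta,\qquad p(x,v)\le P(x)+\delta,\qquad g(x,v)\ge(1-\delta)\frac{c(x)}{\ln v}.
\end{equation}
For $q\ge0$ let $V_q$ be the solution of
\begin{equation}\label{Vq}
c(x)V_q'(x)=q\,\big(P(x)-V_q(x)\big)_+,\qquad V_q(0)=-a,
\end{equation}
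and set
$$
F(q)=V_q(x^*),\qquad R=\sup_{q>0}\frac{F(q)}{q}.
$$
As the proofs will show, $F(q)$ is the largest exponential rate at which mature cells can be produced when $v$ grows at rate $q$. The function $F$ is continuous and bounded, and $F(0)=-a$. Thus $0\le R<\infty$, and $R<1$ exactly when $F$ has no fixed point. Multiplying $c$ by a constant divides $R$ by that constant.

\section{Uniform Bounds}\label{sec:bounds}

\begin{theorem}\label{th:main}
The following statements are equivalent.
\begin{itemize}
\item[(i)] $R<1$.
\item[(ii)] Every model in ${\cal C}(a,c,P)$ is dissipative.
\item[(iii)] Every solution of every model in ${\cal C}(a,c,P)$ is uniformly bounded.
\end{itemize}
If $R\ge1$, an unbounded solution exists for a model of the class with $p=P(x)$, $\beta=g(0,\cdot)$, $g$ bounded and $\alpha(\infty)=-a$.
\end{theorem}

In particular, a model is dissipative whenever $\min_xg(x,v)\ln v\to\infty$, because $c$ can then be taken arbitrarily large. This case contains Theorem~2.1 of \cite{DMPZ}.

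\subsection{Bounds below the Threshold}

We begin with two estimates that use only \eqref{A1}--\eqref{A2}.

\begin{lemma}\label{lem:w}
There is a constant $W$ such that every solution satisfies $w(t)\le W$ for large $t$.
\end{lemma}

\begin{proof}
Choose positive $A$, $a'$, $K$ such that $\alpha\le A$ everywhere and $\alpha(v)\le-a'$ for $v>K$. Let $g_K$ and $\beta_K$ be the minima of $g$ and $\beta$ for $v\le K$. Put $\ell_0=1+x^*/g_K$ and choose $\ell$ with $A\ell_0-a'(\ell-\ell_0)\le-1$. For $t\ge\ell$ let $E=\{t'\in[t-\ell,t]:v(t')\le K\}$.

If $|E|\le\ell_0$, then $w(t)\le e^{-1}w(t-\ell)$. Otherwise, let $E_1$ be the initial portion of $E$ of measure one. The rest of $E$ has measure greater than $x^*/g_K$, so $\tau(\sigma)\le\max E$ for $\sigma\in E_1$. Since $w(\sigma)\ge e^{-A\ell}w(t)$, Formula \eqref{duhamel} gives
$$
K\ge v(\max E)\ge\beta_K\,e^{-(A+\|p\|_\infty+\mu)\ell}\,w(t).
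$$
In both cases $w(t)\le\max\big(W,e^{-1}w(t-\ell)\big)$ with a fixed $W>0$. Iterating gives the result.
\end{proof}

\begin{lemma}\label{lem:u}
Suppose that there is $M$ such that $\limsup v\le M$ for every solution. Then the model is dissipative, and $C^{-1}w(t)\le u(x,t)\le Cw(t)$ for all $x$ and large $t$.
\end{lemma}

\begin{proof}
For large $t$ we have $v\le M+1$. On this range $\beta$ and $g$ lie between positive constants, and $\alpha$ and $\p_xg$ are bounded. Thus the transit times and $|w'/w|$ are bounded, and \eqref{char} gives the two inequalities. Dissipativity follows from Lemma~\ref{lem:w}.
\end{proof}

For the next two lemmas we assume that, for large $v$,
\begin{equation}\label{B}
\alpha(v)\le-a+\frac{C}{\ln v},\qquad p(x,v)\le P(x)+\frac C{\ln v},\qquad g(x,v)\ge\frac{c(x)}{\ln v}.
\end{equation}
By \eqref{mass}, along a given solution $g$ is then bounded below by a multiple of $1/(1+t)$. Therefore every $\tau(\sigma)$ is finite. Put $\varphi(v)=\min(1,-\alpha(v)/a)$, and fix $K\ge e$ such that \eqref{B} holds and $\varphi(v)\ge0$ for $v\ge K$. By \eqref{B} for $v\ge K$ and by compactness for $v\le K$,
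\begin{equation}\label{B2}
0\le1-\varphi(v)\le Cg(x,v),\qquad p(x,v)\le P(x)+Cg(x,v)\qquad\text{for all }x,v .
\end{equation}

Given a solution, fix $t_0$ such that $w\le W$ on $[t_0,\infty)$, and define the \emph{depletion clock}
$$
T(t)=1+\max_{t_0\le t'\le t}\int_{t'}^t\varphi(v),\qquad t\ge t_0 .
$$
Since $\alpha\le-a\varphi$ and $\varphi\le1$, we have, for $t_0\le t'\le t$,
\begin{equation}\label{clock}
T(t)\ge1,\qquad w(t)\le We^{a-aT(t)},\qquad \int_{t'}^t\varphi(v)\le T(t)-T(t')\le t-t'.
\end{equation}
The clock may run backwards when $v$ is small. However, by \eqref{B2} and $X_\sigma'=g$, the integral of $1-\varphi(v)$ over a transit $[\sigma,\tau(\sigma)]$ is at most a constant $C_0$. For $\sigma\ge t_0$ we set
$$
\rho(\sigma)=T(\tau(\sigma))+C_0,\qquad r_\sigma(t)=\rho(\sigma)-(\tau(\sigma)-t),
$$
$$
\Gamma(\sigma)=-a\,r_\sigma(\sigma)+\int_\sigma^{\tau(\sigma)}P(X_\sigma)\,dt .
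$$
From \eqref{flux}, \eqref{B2} and \eqref{clock} we obtain
\begin{equation}\label{transit}
T\le r_\sigma\le T+C_0\ \text{ on }[\sigma,\tau(\sigma)],\qquad \tau(\sigma)-\sigma\le\rho(\sigma),\qquad n(\sigma)\le Ce^{\Gamma(\sigma)} .
\end{equation}

\begin{lemma}\label{lem:gain}
Assume \eqref{B}. Let $Z\ge0$ be a nondecreasing function such that $\Gamma(\sigma)\le Z(\rho(\sigma))$ for large $\sigma$. Then, with $C_1$ independent of $Z$,
$$
\ln\max(v(t),K)\le Z\big(T(t)+C_0\big)+\ln T(t)+C_1\qquad\text{for large }t .
$$
\end{lemma}

\begin{proof}
Choose $t_1\ge\tau(t_0)$ such that the hypothesis holds when $\tau(\sigma)\ge t_1$. For $t>t_1$, let $t'$ be the last time in $[t_1,t]$ at which $v\le K$, or $t'=t_1$ if there is none. Then $T$ is nondecreasing on $[t',t]$. Put $r=T(t)+C_0$. If $t'<\tau(\sigma)\le t$, then $\rho(\sigma)\le r$, and \eqref{transit} gives
$$
n(\sigma)\le Ce^{Z(r)},\qquad t-\tau(\sigma)\ge(t-\sigma-r)_+ .
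$$
Inserting this in \eqref{duhamel}, we find
$$
v(t)\le K+e^{-\mu(t-t_1)}v(t_1)+C(r+1/\mu)\,e^{Z(r)} .
$$
The second term is at most $1$ for large $t$, and the result follows.
\end{proof}

For $q>0$ and $B\ge0$, we say that a solution is \emph{of type $(q,B)$} if
$$
\ln\max(v(t),K)\le qT(t)+B\qquad\text{for large }t .
$$
By \eqref{transit}, Lemma~\ref{lem:gain} always applies with $Z(r)=\|P\|_\infty r$. Hence all solutions are of one common type $(q_0,B_0)$.

\begin{lemma}\label{lem:iter}
Assume \eqref{B}, and suppose that $F(\lambda)<\lambda$ for $0<\lambda\le q$. For every $B\ge0$ there is $M$ such that $\limsup v\le M$ for all solutions of type $(q,B)$.
\end{lemma}

\begin{proof}
Since $F$ is continuous and negative near $0$, there is $\gamma\in(0,1)$ with $F(\lambda)\le\gamma\lambda$ on $(0,q]$. Choose $D\ge B/q$ so large that $g(x,v)\ge c(x)/(qD)$ for $v\le K$. For large $\sigma$, \eqref{B} and \eqref{transit} give
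$$
g(X_\sigma,v)\ge\frac{c(X_\sigma)}{q\,(r_\sigma+D)}\qquad\text{on }[\sigma,\tau(\sigma)] .
$$
As $V_q'\ge0$, Equation \eqref{Vq} implies
$$
\frac d{dt}\big[(r_\sigma+D)V_q(X_\sigma)\big]\ge V_q(X_\sigma)+\big(P(X_\sigma)-V_q(X_\sigma)\big)_+\ge P(X_\sigma).
$$
We integrate over the transit and use $V_q(0)=-a$ to get
\begin{equation}\label{step}
\Gamma(\sigma)\le F(q)\,\big(\rho(\sigma)+D\big)+aD .
\end{equation}

If $F(q)<0$, then $\Gamma(\sigma)\le F(q)(\tau(\sigma)-\sigma)+aD$. The integrand in \eqref{duhamel} is at most $Ce^{aD}e^{-\eta(t-\sigma)}$, where $\eta=\min(\mu,-F(q))$. Thus $\limsup v\le Ce^{aD}/\eta$.

If $F(q)\ge0$, then \eqref{step} and Lemma~\ref{lem:gain} show that the solution is of type $(q',B')$, where $q'=(1+\gamma)q/2>F(q)$ and $B'$ depends only on $q$ and $B$. We repeat the argument with the same $\gamma$. After a number of steps that does not depend on the solution, we reach the first case.
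\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, (i)$\Rightarrow$(ii)$\Rightarrow$(iii)]
Let $R<1$. The function $(q-F(q))/(1+q)$ is positive on $[0,\infty)$ and tends to $1$. Choose $\delta>0$ smaller than its infimum; in particular $\delta<\min(a,1)$. A model of the class satisfies \eqref{B} with the triple $(a-\delta,(1-\delta)c,P+\delta)$. The function $F$ of this triple is $F(q/(1-\delta))+\delta$, which is less than $q$ for all $q>0$. All solutions are of a common type, so Lemmas~\ref{lem:iter} and~\ref{lem:u} give (ii). Solutions are bounded on bounded time intervals, so (ii) implies (iii).
\end{proof}

\subsection{Optimality of the Threshold}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Let $R\ge1$, and choose $q>0$ with $F(q)=q$. We construct a model that has a solution with $v(t)=e^{qt}$. Write $V=V_q$ and
$$
m_\infty=\frac{{\bf 1}_{\{P>V\}}}{c},\qquad \psi(x)=\exp\Big(q\int_0^xm_\infty\Big).
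$$
By \eqref{Vq} we have $(\psi V)'=P\psi'$, whence
\begin{equation}\label{psi}
\int_0^{x^*}P\psi'\,dx=q\psi(x^*)+a .
\end{equation}

Take smooth functions $m_j$ with $0<m_j\le1/c$ that converge pointwise to $m_\infty$, for instance close approximations of $\min(1,j(P-V)_+)/c$. Take increasing times $t_j\ge1$ with $t_{j+1}/t_j\to\infty$ and $t_j\min(m_j,m_{j+1})\ge1$. Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. For $t_j\le t\le t_{j+1}$ put
$$
m(x,t)=m_j(x)+\chi\Big(\frac{\ln(t/t_j)}{\ln(t_{j+1}/t_j)}\Big)\big(m_{j+1}(x)-m_j(x)\big).
$$
Then $1/t\le m\le1/c$. As $t\to\infty$, we have $m(\cdot,t)\to m_\infty$ pointwise and $t|\p_tm|+t^2|\p_t^2m|\to0$ uniformly. Define
$$
g(x,e^{qt})=\frac1{qt\,m(x,t)},\qquad \beta=g(0,\cdot),\qquad p=P .
$$
Thus $c(x)/\ln v\le g\le1/q$ for large $v$.

When $v=e^{qt}$, the time $t(x,\sigma)$ at which $X_\sigma$ reaches $x$ solves $\p_xt=qt\,m(x,t)$ with $t(0,\sigma)=\sigma$. By dominated convergence, as $\sigma\to\infty$,
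$$
\p_\sigma t=\exp\Big(q\int_0^x(m+t\p_tm)\Big)\to\psi(x),\qquad
\frac{\tau''}{\tau'}=q\int_0^{x^*}(2\p_tm+t\p_t^2m)\,\p_\sigma t\,dx\to0,
$$
and $\p_\sigma t$ stays bounded. Similarly, by \eqref{psi}, the function $\Pi(\sigma)=\int_\sigma^{\tau(\sigma)}P(X_\sigma)\,dt$ satisfies
$$
\Pi'(\sigma)=q\int_0^{x^*}P\,(m+t\p_tm)\,\p_\sigma t\,dx\to q\psi(x^*)+a .
$$
Now set
$$
w(\sigma)=\frac{(q+\mu)\,\tau'(\sigma)\,e^{q\tau(\sigma)-\Pi(\sigma)}}{g(0,e^{q\sigma})},\qquad \alpha(e^{q\sigma})=\frac{w'(\sigma)}{w(\sigma)} .
$$
The logarithmic derivative of the denominator tends to $0$, because $|\p_tm|/m\le t|\p_tm|$. The limits above therefore give $\alpha(\infty)=-a$. We extend the coefficients to $v\le e^{qt_1}$ by their values at $e^{qt_1}$, and obtain a model in ${\cal C}(a,c,P)$. Define $u$ by \eqref{char}. By \eqref{flux}, $J(t)=(q+\mu)e^{qt}=v'+\mu v$ for $t\ge\tau(t_1)$. After a shift of time, $(w,u,v)$ is an unbounded solution.
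\end{proof}

\section{Extinction and Persistence}\label{sec:ext}

Once dissipativity is known, the coefficients matter only on a fixed compact range of $v$, and we are back in the situation of \cite{DMPZ,GR}. The alternative between extinction and persistence therefore holds in the whole range $R<1$.

\begin{corollary}\label{cor:ext}
Consider a dissipative model.
\begin{itemize}
\item[(i)] If $\alpha(v)<0$ for all $v>0$, then every solution tends to zero uniformly.
\item[(ii)] If $\alpha(0)>0$, there is $\eta>0$ such that every solution with $w_0>0$ satisfies $w(t),u(x,t),v(t)\ge\eta$ for all $x$ and large $t$.
\end{itemize}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:u}, for large $t$ we have $C^{-1}w\le v'+\mu v\le Cw$ and $|\alpha(v)|\le C$, and $u$ is comparable to $w$. So it is enough to study $w$.

(i) The function $w$ is nonincreasing. If its limit were positive, $v$ would eventually stay in a compact subset of $(0,\infty)$. There $\alpha$ has a negative maximum, which forces $w\to0$, a contradiction.

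(ii) We use the quotient of \cite[Lemma 2.5]{DMPZ}. Choose $\gamma\in(0,1)$ with $\gamma C\le\mu/2$. For large $t$,
$$
(v/w^\gamma)'\le CW^{1-\gamma}-\tfrac\mu2\,v/w^\gamma ,
$$
so that eventually $v\le C'w^\gamma$. Hence there is a fixed $w_*>0$ such that, for large $t$, $w'\ge\alpha(0)w/2$ whenever $w\le w_*$. It follows that $w\ge w_*$ for large $t$.
\end{proof}

\section{Nondecreasing Proliferation and the Critical Case}\label{sec:mono}

Theorem~\ref{th:main} is sharp for a class of models. We now look for a criterion that is sharp for each model. We assume that proliferation does not decrease with maturity, the case singled out in \cite{DMPZ} on biological grounds:
\begin{equation}\label{mono}
P\text{ is nondecreasing},\qquad P(0)\ge-a,\qquad P^*:=P(x^*)>0 .
\end{equation}

\subsection{The Criterion}

Let $\Delta(x)=\int_x^{x^*}dy/c(y)$ and $L=\Delta(0)$. Define a nonincreasing function $k$ by $k(\Delta(x))=P(x)$ for $0<x\le x^*$, and $k=-a$ on $[L,\infty)$. Then $k(\theta)=P^*-\nu((0,\theta])$, where $\nu$ is a positive measure on $(0,L]$ of mass $P^*+a$.

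If we omit the positive part in \eqref{Vq}, the solution at $x$ is an average of $-a$ and of values of $P$ on $[0,x]$. It is thus at most $P(x)$, and so it equals $V_q(x)$. This gives
\begin{equation}\label{Flin}
F(q)=\int_0^\infty k(\theta)\,qe^{-q\theta}\,d\theta=P^*-\int e^{-q\xi}\,d\nu(\xi).
\end{equation}
Hence $F$ is increasing and strictly concave, and $R>0$. We multiply $c$ by a constant so that $R=1$, and keep this normalization in Sections 4.1--4.3. There is then a unique $q_*>0$ with $F(q_*)=q_*$. Moreover $F'(q_*)=1$, and $F(q)<q$ for $q\ne q_*$. We put
$$
b=-\tfrac12F''(q_*)>0,\qquad \kappa_*=\frac{bq_*}{4}.
$$
To a function $\ep$ we associate the rate
$$
h_\ep(v)=\frac{1+\ep(\ln\ln v)}{\ln v}
$$
and the linear equation
\begin{equation}\label{E}
\zeta''(s)+\frac{\ep(s)}{4\kappa_*}\,\zeta(s)=0 .
\end{equation}
Such an equation is \emph{oscillatory} if it has no solution that is positive for all large $s$.

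\begin{theorem}\label{th:crit}
Assume \eqref{mono} and $R=1$. Let $\ep$ be $C^1$ for large $s$, and suppose that $s^2\ep(s)$ has a limit in $(0,\infty)$ and that $\ep'(s)=O(s^{-3})$.
\begin{itemize}
\item[(i)] Let \eqref{E} be oscillatory. If \eqref{B} holds and $g(x,v)\ge c(x)h_\ep(v)$ for large $v$, then the model is dissipative.
\item[(ii)] Let \eqref{E} be nonoscillatory. Suppose that $\alpha\ge-a$, $p\ge P$, $\beta=g(0,\cdot)$ and $g=c(x)h(v)$, with $h\le h_\ep$ for large $v$. Then for every $w_0>0$ there is $M$ such that every solution with $u_0\ge M$ is unbounded. More precisely, $u(x^*,t)$ is bounded below by a positive multiple of $e^{q_*t}$, the function $v$ spends a finite total time below any given level, and $w\to0$ exponentially.
\end{itemize}
\end{theorem}

We use two classical facts on the equation $\zeta''+Q\zeta=0$; see \cite[Chapter XI]{Hartman}. By Sturm's comparison theorem, it is nonoscillatory if $f''+Qf\le0$ a.e.\ on a half-line for some $f>0$ with locally Lipschitz derivative. By Kneser's theorem, it is oscillatory if $\liminf s^2Q>1/4$, and nonoscillatory if $s^2Q\le1/4$ for large $s$.

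\begin{corollary}\label{cor:iff}
Assume \eqref{mono} and $R=1$. Let $0\le\alpha(v)+a=O(1/\ln v)$, $p=P(x)$, $\beta=g(0,\cdot)$ and $g=c(x)h(v)$, and define $\ep$ by $h=h_\ep$. Suppose that $\kappa=\lim s^2\ep(s)$ exists in $[-\infty,\infty]$. If $\kappa=\kappa_*$, suppose also that $\ep$ is $C^1$ for large $s$ with $\ep'=O(s^{-3})$. Then
$$
\text{all solutions are bounded}\iff\text{the model is dissipative}\iff\text{\eqref{E} is oscillatory}.
$$
These properties hold if $\kappa>\kappa_*$ and fail if $\kappa<\kappa_*$.
\end{corollary}

\begin{proof}
If $\kappa=\kappa_*$, apply Theorem~\ref{th:crit} to $\ep$. Otherwise apply it to $\kappa'/s^2$, with $\kappa'>0$ strictly between $\kappa$ and $\kappa_*$, and use Kneser's theorem.
\end{proof}

The condition $R=1$ is no restriction here, since a constant factor can be moved from $c$ to $h$. The regularity conditions hold whenever $h$ is, for large $v$, a logarithmico-exponential function \cite{Hardy}. Indeed, such functions have limits in $[-\infty,\infty]$, and if $s^2\ep$ has a finite limit, the limit of $s(s^2\ep)'$ can only be $0$. For example, the rate $h=1/(1+v)$ has $\kappa=-\infty$ and admits unbounded solutions.

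If $P=p$ and $c$ are constant, then $F(q)=p-(p+a)e^{-qL}$. The conditions $F(q_*)=q_*$ and $F'(q_*)=1$ give $pL=\lambda_*$, $q_*L=\lambda_*-1$ and $b=L/2$. So the normalized value of $c$ is $px^*/\lambda_*$, and $\kappa_*=(\lambda_*-1)/8$. This proves \eqref{example2} for the rates \eqref{example}.

\subsection{A Reduced Problem}

In this subsection and the next we write $q=q_*$. Let $Y$ be a positive measurable function on $(0,\infty)$ such that $Y$ and $1/Y$ are locally bounded. We define
$$
Z_Y(r)=\int_0^rk\Big(\int_{r'}^r\frac{d\varrho}{Y(\varrho)}\Big)\,dr',\qquad Z_Y^+(r)=\sup_{0<r'\le r}Z_Y(r')\ge0 .
$$
Thus $Z_Y(r)$ is the logarithmic size of a lineage that moves with speed $c(x)/Y$ and matures at time $r$. Let $\Theta$ be a primitive of $1/Y$, and let $S$ be its inverse, extended by $0$ on the left if necessary. By Fubini's theorem,
\begin{equation}\label{ZS}
Z_Y(S(\theta))=P^*S(\theta)-\int S(\theta-\xi)\,d\nu(\xi).
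\end{equation}
We shall use the following properties.
\begin{itemize}
\item[(Z1)] $Z_Y$ is continuous, and $Z_Y(r)-P^*r$ is nonpositive and nonincreasing.
\item[(Z2)] $Z_Y$ is nondecreasing with respect to $Y$, and $Z_Y(r)=F(\lambda)r$ if $Y(r)\equiv\lambda r$. If $Y(r')\le\lambda r'$ for $e^{-\lambda L}r\le r'\le r$, then $Z_Y(r)\le F(\lambda)r$.
\item[(Z3)] If $Y(r)/r$ is nonincreasing, so is $Z_Y(r)/r$.
\end{itemize}
Property (Z1) follows from \eqref{ZS}. Property (Z2) follows from \eqref{Flin}, since $k$ is nonincreasing and constant on $[L,\infty)$. For (Z3), rescale both variables of integration by $r$.

The link with \eqref{E} comes from an identity. Let
$$
\omega(\eta)=\int(\xi-\eta)_+\,e^{-q\xi}\,d\nu(\xi),\qquad (\omega*z)(\theta)=\int_0^L\omega(\eta)z(\theta-\eta)\,d\eta .
$$
Then $\omega\ge0$ and $\int_0^L\omega=b$. The measure $e^{-q\xi}d\nu$ has mass $P^*-q$ and first moment $1$. Writing $S(\theta)=e^{q\theta}z(\theta)$ and using $Y(S)=S'$, we find from \eqref{ZS}, for almost every large $\theta$,
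\begin{equation}\label{ident}
\begin{aligned}
(Z_Y-Y)(S(\theta))&=-e^{q\theta}\int\big[z(\theta-\xi)-z(\theta)+\xi z'(\theta)\big]e^{-q\xi}\,d\nu(\xi)\\
&=-e^{q\theta}\,(\omega*z)''(\theta).
\end{aligned}
\end{equation}

Let $\ep$ be as in Theorem~\ref{th:crit}, and put
$$
H(y)=\frac1{h_\ep(e^y)}=\frac y{1+\ep(\ln y)} .
$$
We take $K$ so large that $H$ is positive and increasing on $[\ln K,\infty)$. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:ode}
Let $Q$ be continuous and let $s^2Q(s)$ have a finite limit. If $\zeta''+Q\zeta=0$ is nonoscillatory, then so is $\zeta''+(Q+Cs^{-5/2})\zeta=0$ for every $C>0$.
\end{lemma}

\begin{lemma}\label{lem:key}
Let \eqref{E} be oscillatory. If $y:(0,\infty)\to[\ln K,\infty)$ is nondecreasing and
\begin{equation}\label{sub}
y(r)\le Z^+_{H(y)}(r)+2\ln r\qquad\text{for large }r,
\end{equation}
then $\limsup_{r\to\infty}y(r)/r<q$.
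\end{lemma}

\subsection{Proof of the Criterion}

\begin{proof}[Proof of Theorem~\ref{th:crit} (i)]
Since $h_\ep$ decreases to $0$, we can enlarge $K$ so that $g(x,v)\ge c(x)h_\ep(\max(v,K))$ for all $x$ and $v$. We use the notation of Section~\ref{sec:bounds} with this $K$.

\smallskip\noindent{\bf First step: each solution is bounded.} For $t_1\ge t_0$ define
$$
y_{t_1}(r)=\sup\{\ln\max(v(t),K):\ t\ge t_1,\ T(t)\le r\},
$$
with the value $\ln K$ if the set is empty. This nondecreasing function is finite, because the solution is of type $(q_0,B_0)$. Let $Y=H(y_{t_1})$ and $\sigma\ge t_1$. Since $T\le r_\sigma$, we have $g(X_\sigma,v)\ge c(X_\sigma)/Y(r_\sigma)$ during the transit, and so
$$
\Delta(X_\sigma(t))\ge\int_{r_\sigma(t)}^{\rho(\sigma)}\frac{d\varrho}{Y(\varrho)} .
$$
As $k$ is nonincreasing and $k\ge-a$, this gives $\Gamma(\sigma)\le Z_Y(\rho(\sigma))$. By Lemma~\ref{lem:gain} and (Z1), there is a constant $C_2\ge\ln K$, independent of $t_1$, such that
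\begin{equation}\label{env}
\ln\max(v(t),K)\le Z^+_{H(y_{t_1})}(T(t))+\ln T(t)+C_2\qquad\text{for large }t .
\end{equation}
On the remaining bounded time interval $v$ is bounded. Hence $y_{t_1}$ satisfies \eqref{sub}. By Lemma~\ref{lem:key}, the solution is of type $(q',B)$ for some $q'<q$ and some $B$. By Lemma~\ref{lem:iter}, $v$ is bounded.

\smallskip\noindent{\bf Second step: the ultimate bound is uniform.} As $t_1\to\infty$, the function $y_{t_1}$ decreases to a limit $y_\infty$. By \eqref{env}, $y_\infty(r)\le Z^+_{H(y_{t_1})}(r)+\ln r+C_2$ for all $t_1$ and $r\ge1$. The function $k$ has at most one discontinuity, so $Z_{H(y_{t_1})}$ decreases to $Z_{H(y_\infty)}$ by dominated convergence. By Dini's theorem the convergence is uniform on bounded intervals. Therefore
$$
y_\infty(r)\le Z^+_{H(y_\infty)}(r)+\ln r+C_2\le P^*r+\ln r+C_2,\qquad r\ge1 .
$$
Let $y^*$ be the supremum of $y_\infty$ over all solutions. It is finite and nondecreasing, and it satisfies \eqref{sub} by (Z2). Lemma~\ref{lem:key} gives $y^*(r)\le q'r+B$ for all $r$, where now $q'\in(0,q)$ and $B\ge0$ do not depend on the solution.

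Consider any solution. By the first step, $\ln\max(v,K)\le q'j_0$ for some integer $j_0$. For $t_1$ large, $y_{t_1}(j)\le q'j+B+1$ for $j=1,\dots,j_0$. Taking $j=\lceil T(t)\rceil$ when $T(t)\le j_0$, we see that the solution is of type $(q',B+q'+1)$. Lemmas~\ref{lem:iter} and~\ref{lem:u} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit} (ii)]
{\bf First step: a barrier.} Recall that $4\kappa_*=bq$. By Lemma~\ref{lem:ode}, the equation $\zeta''+(\ep+s^{-5/2})\zeta/(bq)=0$ has a solution that is positive for large $s$. It is eventually concave, hence nondecreasing, with $\zeta=O(s)$ and $\zeta'/\zeta=O(1/s)$. Choose a $C^2$ bijection $S:\R\to(0,\infty)$ with $S'>0$ and $S(\theta)=e^{q\theta}\zeta(q\theta)$ for large $\theta$. Let $\Theta=S^{-1}$, $Y=1/\Theta'$ and $Z=Z_Y$. With $t=S(\theta)$ and $s=q\theta$, Identity \eqref{ident} gives, for large $t$,
$$
qt\le Y(t)=qt\big(1+O(1/s)\big),\qquad Z(t)-Y(t)=qt\big(\ep(s)+s^{-5/2}+O(s^{-3})\big).
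$$
In particular $Z(t)\ge qt$. Put $y(t)=Z(t)-3\ln t$. Then $\ln y=s+O(\ln s)$, and
$$
y-Y\big(1+\ep(\ln y)\big)=qt\big(s^{-5/2}+O(s^{-3}\ln s)\big)>0 .
$$
Thus $H(y)\ge Y$. Consequently, for all $t$ beyond a fixed time,
\begin{equation}\label{good}
v\ge e^{y(t)}\quad\Longrightarrow\quad h(v)\le\Theta'(t).
\end{equation}

\smallskip\noindent{\bf Second step: the initial data.} The system is autonomous, so we may prescribe the data at a large time $t_0$. We require $c(0)w_0\ge e^{-at_0}$, and we choose $M$ with $M\min c\ge e^{P^*t_0}$. The function $U=cu$ solves
$$
\p_tU+c(x)h(v)\,\p_xU=pU,\qquad U(0,t)=c(0)w(t)\ge e^{-at},\qquad U(\cdot,t_0)\ge e^{P^*t_0}.
$$
Define a continuous function $\vartheta$ by $\vartheta=\Theta$ on $(0,t_0]$ and $\vartheta'=h(v)$ on $(t_0,\infty)$. The characteristic $X$ through $(x^*,t)$ satisfies $\Delta(X(t'))=\vartheta(t)-\vartheta(t')$. Whether it starts at $x=0$ or at time $t_0$, integration along it gives
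$$
\ln U(x^*,t)\ge\tilde Z(t):=\int_0^tk\big(\vartheta(t)-\vartheta(t')\big)\,dt' .
$$
The function $\tilde Z$ is continuous, and $\tilde Z(t_0)=Z(t_0)$.

\smallskip\noindent{\bf Third step: $\tilde Z\ge Z-1$ for all times.} Suppose that this inequality holds on $[t_0,t_1]$. Let $E=\{t\ge t_0:v(t)<e^{y(t)}\}$ and $\phi=\min(1,ve^{-y})$. By (Z1) we have $y'\le P^*$. So, almost everywhere on $E\cap[t_0,t_1]$,
$$
\phi'=h(v)U(x^*,t)e^{-y}-(\mu+y')\phi\ge e^{-1}t^3h(v)-(\mu+P^*).
$$
Off $E$ we have $\phi'=0$ almost everywhere. Hence $h(v){\bf 1}_E\le e\,t^{-3}(\phi'+\mu+P^*)$. Integrating by parts and using $0\le\phi\le1$, we obtain
\begin{equation}\label{bad}
\int_{t'}^{t_1}h(v){\bf 1}_E\,dt\le\frac{C}{t'^2},\qquad t_0\le t'\le t_1 .
\end{equation}
Here and below the constants do not depend on $t_0$ or $t_1$. Together with \eqref{good}, this yields
$$
\vartheta(t_1)-\vartheta(t')\le\Theta(t_1)-\Theta(t')+C/t'^2,\qquad 0<t'\le t_1 .
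$$
For $t'\ge S(\Theta(t_1)-L)\ge e^{-qL}t_1/2$, the last term is at most $\eta:=C'/t_1^2$. For smaller $t'$, the value $k(\Theta(t_1)-\Theta(t')+\eta)=-a$ is the minimum of $k$. Therefore
\begin{align*}
\tilde Z(t_1)&\ge\int_0^{t_1}k\big(\Theta(t_1)-\Theta(t')+\eta\big)\,dt'\\
&\ge P^*t_1-\int S(\Theta(t_1)-\xi+\eta)\,d\nu(\xi)\ \ge\ Z(t_1)-\frac{C''}{t_1},
\end{align*}
because $S'=O(t_1)$ on the range involved. If $t_0\ge2C''$, we get $\tilde Z(t_1)\ge Z(t_1)-1/2$. By continuity, $\tilde Z\ge Z-1$ on $[t_0,\infty)$.

It follows that $U(x^*,t)\ge e^{qt-1}$, and that \eqref{bad} holds with $t_1=\infty$. For any level $N$, the large times at which $v\le N$ belong to $E$, and $h$ has a positive minimum on $[0,N]$. So these times form a set of finite measure. By \eqref{A2}, $w$ then decays exponentially.
\end{proof}

\subsection{Monotonicity Cannot Be Omitted}

Under \eqref{mono}, a model as in Corollary~\ref{cor:iff} with $g=c(x)/\ln v$ for large $v$, and any normalization of $c$, is dissipative exactly when $R<1$. For general $P$ this is false.

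\begin{proposition}\label{prop:nonmono}
There are a triple $(a,c,P)$ with $P\ge0$ and $R>1$, and a dissipative model with $p=P$ and $\beta=g(0,\cdot)$, such that $\alpha=-a$ and $g=c/\ln v$ for large $v$.
\end{proposition}

\begin{proof}
Take $x^*=c=\mu=1$, $a=30$, $g=\beta=1/\ln\max(v,e)$, and any continuous $\alpha$ equal to $-a$ for large $v$. Let $P\ge0$ be supported in $[0,\delta]$, where $\delta=10^{-3}$, with $\int P=2$. From \eqref{Vq},
$$
-a+2qe^{-q\delta}\le V_q(\delta)\le-a+q(2+a\delta).
$$
As $V_q$ is nondecreasing, the lower bound gives $F(100)>100$, so $R>1$. For $q\le9$ the upper bound is negative. Then $V_q$ stays negative on $[\delta,1]$, where $P=0$, and so $F(q)<0$.

Consider a solution. Let $y$ be the maximum of $1/g$ during the passage of $X_\sigma$ through $[0,\delta]$, attained at time $t'$. Then $\Gamma(\sigma)\le\int P(X_\sigma)\,dt\le2y$. Since $v'\ge-v$, the function $1/g$ decreases at rate at most $1$. Thus $g\le2/y$ on $[t',t'+y/4]$, and $X_\sigma$ advances by at most $1/2$ during this interval. Hence $\tau(\sigma)-\sigma\ge y/4$, and $\Gamma(\sigma)\le8\rho(\sigma)$ by \eqref{transit}. By Lemma~\ref{lem:gain}, all solutions are of a common type $(9,B)$. Lemmas~\ref{lem:iter} and~\ref{lem:u} show that the model is dissipative.
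\end{proof}

\section{Final Remarks}\label{sec:final}

The feedback on self-renewal always controls the stem cells, by Lemma~\ref{lem:w}. It controls the whole tissue only as long as the inhibition of maturation is weak, and the limit is logarithmic. Beyond it, the progenitors can sustain their own growth: the mature cells they produce delay their maturation, which lets them multiply further. Theorem~\ref{th:crit}~(ii) allows $\alpha(0)<0$, so the extinction theorem of \cite{DMPZ} also fails beyond the threshold. This regime may be compared with the differentiation block seen in acute leukemias.

Two questions are not settled here. When $P$ is not monotone and $R\ge1$, the class ${\cal C}(a,c,P)$ contains models with unbounded solutions, but by Proposition~\ref{prop:nonmono} the number $R$ does not decide the behavior of each model. We have also kept the hypothesis that $g$ is positive at every finite $v$, including $v=0$.

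\appendix
\section{Appendix: Proofs of the Auxiliary Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Given a continuous $v\ge0$, solve the linear equations \eqref{eq:w}--\eqref{eq:bc}, and define $\tilde v$ by $\tilde v'=J-\mu\tilde v$, $\tilde v(0)=v_0$. The balance law for $w+\int u+\tilde v$ shows that $\tilde v$ satisfies \eqref{mass}, with $C$ independent of $v$. So $v\mapsto\tilde v$ maps the closed convex set of continuous functions with $0\le v\le N(0)e^{Ct}$ into itself. On this set $J$ is bounded on bounded time intervals, uniformly in $v$. The image is therefore relatively compact for locally uniform convergence.

The characteristics depend continuously on $v$, and so do their exit times, because $g>0$. The function $\tilde v$ is the sum of $e^{-\mu t}v_0$, of an integral as in \eqref{duhamel}, and of the analogous integral over the initial positions. By dominated convergence the map is continuous. The Schauder--Tychonoff theorem provides a fixed point.
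\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ode}]
By Kneser's theorem, only the case $s^2Q\to1/4$ needs a proof. Let $\zeta$ be an eventually positive solution. Then $\chi=s\zeta'/\zeta$ satisfies
$$
s\chi'=-(\chi-\tfrac12)^2+o(1).
$$
Fix $\eta>0$. If $\chi\le\frac12-\eta$ at a sufficiently large $s$, then $\chi$ tends to $-\infty$ at a finite point, which is impossible. While $\chi\ge\frac12+\eta$, we have $s\chi'\le-\eta^2/2$, so $\chi$ eventually falls below $\frac12+\eta$ and stays there. Hence $\chi\to\frac12$. The function $f=(1-s^{-1/4})\zeta$ satisfies
$$
f''+Qf=\Big(\frac\chi2-\frac5{16}\Big)s^{-9/4}\zeta=\Big(-\frac1{16}+o(1)\Big)s^{-9/4}f .
$$
For large $s$ this is at most $-Cs^{-5/2}f$, and Sturm's theorem applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Write $q=q_*$, $Y=H(y)$ and $m(r)=Y(r)/r$. By \eqref{sub} and (Z1), $\lambda=\limsup y/r$ is finite. Suppose that $\lambda\ge q$. Then $y\to\infty$ and $\limsup m=\lambda$. By \eqref{sub} and (Z2) we have $\lambda\le F(\lambda)$, so $\lambda=q$. We shall deduce that \eqref{E} is nonoscillatory.

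The assumptions on $\ep$ imply that, for large $r$ and $qr/2\le Z\le2qr$,
\begin{equation}\label{Hest}
H(Z+2\ln r)\le Z\big(1-\ep(\ln r)+C(\ln r)^{-3}\big)\le Z\big(1-\tfrac12\ep(\ln r)\big).
\end{equation}

\smallskip\noindent{\bf First step: a maximum principle.} Let $\Lambda=2P^*e^{2qL}/q>1$, and let $\lambda_r=\max(q/2,\sup_{[r/\Lambda,r]}m)$. For large $r$ we have $\lambda_r\le2q$. If $r'\le qr/(2P^*)$, then $Z_Y(r')\le qr/2$ by (Z1). If $qr/(2P^*)\le r'\le r$, then $Z_Y(r')\le F(\lambda_r)r'\le\lambda_rr$ by (Z2). Thus $Z_Y^+(r)\le\lambda_rr$, and \eqref{sub} and \eqref{Hest} give
$$
m(r)\le\big(1-\tfrac12\ep(\ln r)\big)\lambda_r .
$$
Take $r$ large and $r''>\Lambda r$, and put $N=\max(q/2,\sup_{[r,r'']}m)$. The last inequality shows that $\sup_{[\Lambda r,r'']}m<N$. Therefore $N=\max(q/2,\sup_{[r,\Lambda r]}m)$. We let $r''\to\infty$ and use $\limsup m=q$ to obtain
\begin{equation}\label{window}
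\bar m(r):=\sup_{[r,\infty)}m=\sup_{[r,\Lambda r]}m\qquad\text{for large }r .
\end{equation}

\smallskip\noindent{\bf Second step: an inequality for the envelope.} The function $\bar m$ is defined on $(0,\infty)$ and decreases to $q$. Let $\bar Y=r\bar m$ and $\bar Z=Z_{\bar Y}$, and let $S$ be associated with $\bar Y$ as in \eqref{ZS}. By (Z2) and (Z3), $\bar Z(r)/r$ decreases to $q$. Since $S'/S=\bar m(S)\to q$, Formula \eqref{ZS} gives
$$
\frac{d}{d\theta}\bar Z(S(\theta))=S'(\theta)\big(F(q)+o(1)\big)>0\qquad\text{for almost every large }\theta .
$$
So $\bar Z$ is eventually increasing and tends to infinity. As $Y\le\bar Y$, it follows that $Z_Y^+\le\bar Z$ for large $r$. By \eqref{sub} and \eqref{Hest}, for $r\le r'\le\Lambda r$,
$$
m(r')\le\frac{\bar Z(r')}{r'}\Big(1-\ep(\ln r')+\frac C{(\ln r')^{3}}\Big)\le\frac{\bar Z(r)}{r}\Big(1-\ep(\ln r)+\frac{C'}{(\ln r)^{3}}\Big).
$$
Using \eqref{window} and $\bar Z\ge qr$, we conclude that
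\begin{equation}\label{gap}
\bar Z(r)-\bar Y(r)\ge qr\big(\ep(\ln r)-C'(\ln r)^{-3}\big)>0\qquad\text{for large }r .
\end{equation}

\smallskip\noindent{\bf Third step: the second order equation.} The function $z=e^{-q\theta}S$ is nondecreasing, because $\bar m\ge q$. Hence $f=\omega*z$ satisfies $bz(\theta-L)\le f(\theta)\le bz(\theta)$. Its derivative is locally Lipschitz, since $z$ is locally Lipschitz and $\omega$ is Lipschitz on $[0,L]$. By \eqref{ident} and \eqref{gap}, for almost every large $\theta$,
$$
f''\le-qz\big(\ep(\ln S)-C'(\ln S)^{-3}\big)<0 .
$$
So $f=O(\theta)$, and then $z=O(\theta)$ and $\ln S=q\theta+O(\ln\theta)$. In the variable $s=q\theta$ we have $\ep(\ln S)=\ep(s)+O(s^{-3}\ln s)$. Since $z\ge f/b$, we arrive at
$$
\frac{d^2f}{ds^2}+\frac{\ep(s)-s^{-5/2}}{bq}\,f\le0\qquad\text{for almost every large }s .
$$
By Sturm's theorem and Lemma~\ref{lem:ode}, Equation \eqref{E} is nonoscillatory. This is a contradiction.
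\end{proof}

\end{document}
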